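# Canonical gauges for higher connections: all degrees, all dimensions, and the sharp integrability exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastel constructed canonical gauges for fake-flat 2- and 3-connections with compact structure group. He worked on balls of dimension at most 6 and 8, with two and three derivatives of the 1-form in $L^2$. We construct canonical gauges for $n$-connections for every $n\ge2$ and in every dimension $m\ge n+1$, and we give a global normal form on compact manifolds. We assume only that the $k$-form component lies in $L^{q/k}$ and the curvature in $L^p$. In the range $q\ge n+1$, where the curvature is defined, the theorem holds for all compact structure groups if and only if $q\ge 2m(n-1)/(m+n-2)$. For $q>m$ it also holds for noncompact groups and for $L_\infty$-algebras.

## 1. Previous results and what is new

The best gauge theorem with estimates that I know is due to Gastel [Ga, Theorems 4.1 and 6.1]. Take a Lie crossed module $t:H\to G$ with $G$ compact, and let $3\le m\le6$. Then every fake-flat 2-connection in $W^{2,2}\times W^{1,2}$ on the ball $B^m$ is gauge equivalent to $(0,C)$, where $C$ has values in $\ker t$ and
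$$d^*C=0,\qquad C_N=0,\qquad \|C\|_{W^{1,2}}\le c\,\|\text{curvature}\|_{L^2}.$$
Here $C_N$ is the normal part on the boundary. The form $C$ is unique up to a constant element of $G$. Gastel proves the analogue for 3-connections in $W^{3,2}\times W^{2,2}\times W^{1,2}$ with $4\le m\le8$.

For smooth fields, Sämann and Schmidt [SS, §4.5] proved local reduction to an abelian field for arbitrary crossed modules. Waldorf [Wa, §2.3] gives a recent account. Poincaré lemmas for smooth flat higher connections are due to Voronov [Vo], Demessie and Sämann [DS], and Guan [Gu]. Voronov's homotopy formula also covers non-flat forms, so I claim no novelty for smooth local abelianisation as such. Ordinary flat connections are locally trivial in $L^2$ for compact groups (Auckly and Kapitanski [AK]), and in $L^q$, $q>m$, for matrix groups (Mardare [Ma]).

This paper improves Gastel's theorems as follows.

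1. The canonical gauge exists for every $n$, every $m\ge n+1$ and every $1<p<\infty$, with no Sobolev regularity assumed (Theorem 2). For 2-connections, $L^3\times L^{3/2}$ suffices in every dimension. For 3-connections, $L^4\times L^2\times L^{4/3}$ suffices.
2. There is a global normal form on every compact manifold and every principal $G$-bundle (Theorem 1). It implies that weak $n$-Yang–Mills connections have no interior singularities in any dimension (Corollary 3).
3. The integrability exponent is sharp for every $m$ and $n$ (Theorem 4).
4. For $q>m$, neither compactness nor strictness is needed (Theorems 1 and 5). For smaller $q$ neither can be dropped in general.

As in [Ga], connections are fake-flat. The global theorem concerns higher bundles induced from principal $G$-bundles. On other higher bundles, Theorem 2 applies in each chart.

## 2. Setting and statements

### Connections

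Fix $n\ge2$. Let $\mathfrak L=\mathfrak L_0\oplus\dots\oplus\mathfrak L_{n-1}$ be a finite-dimensional real differential graded Lie algebra, with differential $\partial:\mathfrak L_j\to\mathfrak L_{j-1}$. Let $G$ be a Lie group with Lie algebra $\mathfrak L_0$. We assume that $\mathrm{Ad}$ extends to an action of $G$ by automorphisms of $\mathfrak L$ whose derivative is the bracket. Put
$$\mathfrak i=\partial\mathfrak L_1,\qquad \mathfrak a=\mathfrak L_{n-1}\cap\ker\partial .$$
The ideal $\mathfrak i\subset\mathfrak L_0$ acts trivially on the homology of $\mathfrak L$, since $[\partial y,x]=\partial[y,x]$ for cycles $x$. In particular it acts trivially on $\mathfrak a$.

Let $M$ be a compact Riemannian manifold of dimension $m\ge n+1$ with smooth, possibly empty, boundary. "Smooth" means smooth up to the boundary. Let $P\to M$ be a principal $G$-bundle. Forms take values in $P\times_G\mathfrak L$, and formulas are written in local trivialisations.

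An $\mathfrak L_j$-valued $k$-form has *total degree* $k-j$. The bracket and $\partial$ extend to forms by the Koszul sign rule, and we put $D=d+\partial$.

A *field* is a sum $A=A_1+\dots+A_n$, where $A_1$ is a connection on $P$ and $A_k$ is an $\mathfrak L_{k-1}$-valued $k$-form. Put
$$\mathcal F(A)=DA+\tfrac12[A,A]=\mathcal F_2+\dots+\mathcal F_{n+1},$$
where subscripts denote form degree. The field is *fake-flat* if $\mathcal F_2=\dots=\mathcal F_n=0$. Its *curvature* is $F=F(A)=\mathcal F_{n+1}$.

Let $n+1\le q<\infty$. A **$q$-connection** is a field with $A_k\in L^{q/k}$ which is fake-flat in the sense of distributions and has $F\in L^1$. The restriction $q\ge n+1$ is what makes $[A,A]$ integrable.

There are two kinds of gauge transformation. A bundle isomorphism $g$ acts by $A^g=g^{-1}\cdot A+g^{-1}dg$. A *parameter* $\xi=\xi_1+\dots+\xi_{n-1}$, with $\xi_k$ an $\mathfrak L_k$-valued $k$-form, acts by the finite sum
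$$A^\xi=e^{-\operatorname{ad}\xi}A+\frac{1-e^{-\operatorname{ad}\xi}}{\operatorname{ad}\xi}D\xi=A+\sum_{r\ge0}\frac{(-\operatorname{ad}\xi)^r}{(r+1)!}\big(D\xi+[A,\xi]\big).\tag{1}$$
For smooth data we have the standard identities
$$\mathcal F(A^g)=g^{-1}\cdot\mathcal F(A),\qquad \mathcal F(A^\xi)=e^{-\operatorname{ad}\xi}\mathcal F(A),\qquad (A^\xi)^\eta=A^{\xi*\eta},\tag{2}$$
where $*$ is the Baker–Campbell–Hausdorff product.

This contains the setting of [Ga].

- For a crossed module, take $\mathfrak L_1=\mathfrak h$, $\partial=-t$ and $\xi=-\chi$.
- For a 2-crossed module, add $\mathfrak L_2=\mathfrak l$ with $\partial=\tau$. Put $[u,v]=\{u,v\}+\{v,u\}$ on $\mathfrak L_1$, and take $\xi=-\chi-\lambda-\frac12\{\chi\wedge\chi\}$.

Expanding $(A^g)^\xi$ gives Gastel's transformations $(g,\chi)$ and $(g,\chi,\lambda)$.

### Exponents

The sharp condition is
$$q\ \ge\ \frac{2m(n-1)}{m+n-2}.\tag{$\star$}$$
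It holds automatically if $n\le3$, if $q\ge m$, or if $q\ge2n-2$.

Say that a form has **weight** $w\in[0,1]$ if it lies in $L^{1/w}$. Weights add under products, and a form of weight $w$ has every larger weight. Set
$$a=\min\{1/q,1/m\},\qquad b=2/q-a.$$
Then $(\star)$ is equivalent to $a+(n-1)b\le1$. Moreover
$$0<a\le 1/q\le b,\qquad k/q\le a+(k-1)b\quad(k\ge2).\tag{3}$$

Assuming $(\star)$, let $\mathcal N$ be the set of parameters $\xi$ such that

- for $k\le n-2$, $\xi_k$ has weight $kb$ and $d\xi_k$ has weight $a+kb$;
- $\xi_{n-1}$ and $d\xi_{n-1}$ lie in $L^1$.

By Hölder's inequality and mollification, $\mathcal N$ is closed under brackets and the Leibniz rule holds in it. So $\mathcal N$ is a group under $*$. It acts on measurable fields by (1), because the last identity in (2) is a pointwise algebraic identity in $A,\xi,d\xi,\eta,d\eta$.

### Hodge theory

We use the Hodge decomposition with absolute boundary conditions [Sc, Chapter 2], [ISS]. Let $(E,\nabla)$ be a smooth flat vector bundle on $M$ with a smooth fibre metric. The coefficients change only lower-order terms of the elliptic boundary problem.

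The *harmonic fields* are the $E$-valued forms with $\nabla h=0$, $\nabla^*h=0$ and $h_N=0$. Every $W^{1,r}$ solution, $r>1$, is smooth. They form a finite-dimensional space isomorphic to $H^*(M;E)$.

Let $\Pi$ be the projection onto this space. Let $K$ be $\nabla^*$ composed with the Green operator. For $1<r<\infty$ and $\ell\ge0$, the operator $K:W^{\ell,r}\to W^{\ell+1,r}$ is bounded. It satisfies $\nabla^*Kz=0$ and $(Kz)_N=0$, and
$$z=\Pi z+\nabla Kz+K\nabla z\qquad\text{if }z,\nabla z\in L^r.\tag{4}$$

### The normal form

Let $A^0$ be a smooth connection on a principal $G$-bundle $P'$ whose ordinary curvature is $\mathfrak i$-valued. Write $d_0=d+[A^0,\cdot\,]$. Choose smooth fibre metrics on the bundles $P'\times_G\mathfrak L_j$.

Let $\mathcal H_j$ be the orthogonal complement of the boundaries in the cycles of degree $j$, and let $\pi$ be the orthogonal projection onto $\bigoplus_j\mathcal H_j$. Let $s$ be the inverse of $\partial:(\ker\partial)^\perp\to\operatorname{im}\partial$, extended by zero on $(\operatorname{im}\partial)^\perp$. Extend $s$ to forms as an odd operator. Then
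$$1=\partial s+\pi+s\partial.$$
The operator $d_0$ preserves cycles and boundaries. Since $\mathfrak i$ acts trivially on homology, $\nabla=\pi d_0$ is a flat connection on each $\mathcal H_j$. Note that $\mathcal H_{n-1}=P'\times_G\mathfrak a$.

Let $h=(h_2,\dots,h_n)$, where $h_k$ is a harmonic field of degree $k$ with values in $\mathcal H_{k-1}$. We define a smooth field $S(A^0,h)=S_1+\dots+S_n$ by a Kuranishi-type recursion. Put $S_1=A^0$ and $S_{<k}=S_1+\dots+S_{k-1}$, and set
$$c_k=-s\,\mathcal F_k(S_{<k}),\qquad R_k=\pi\mathcal F_{k+1}(S_{<k}+c_k),\qquad S_k=c_k+h_k-KR_k .\tag{5}$$
For fixed $A^0$, this field depends polynomially on the finite-dimensional parameter $h$.

**Theorem 1.** *Let $q\ge n+1$ satisfy $(\star)$, and let $1<p<\infty$. Assume that $G$ is compact or that $q>m$. Let $A$ be a $q$-connection on $P$ with curvature $F\in L^p$. Then there are a smooth bundle $P'$, a $W^{1,q}$ isomorphism $g:P'\to P$, a parameter $\xi\in\mathcal N$, and data $A^0,h$ as above, such that*
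$$A':=(A^g)^\xi=S(A^0,h)+KF',\qquad F'=g^{-1}\cdot F .$$
*The field $A'$ is fake-flat with curvature $F'$. It satisfies the Coulomb conditions*
$$sA'_k=0,\qquad\nabla^*\pi A_k'=0,\qquad(\pi A'_k)_N=0\qquad(2\le k\le n),$$
*and*
$$\|A'-S(A^0,h)\|_{W^{1,p}}\le c\,\|F'\|_{L^p}.$$
*The constant depends only on $M$, $n$, $p$ and the flat bundle $\mathcal H_{n-1}$ with its metric. If $q>m$, one can take $P'=P$.*

If $\mathfrak a$ carries a $G$-invariant inner product, as it does for compact $G$, then $|F'|=|F|$ in that metric. The parameters $h$ cannot be removed: for $G$ trivial and $\mathfrak L$ abelian with $\partial=0$, they are gauge invariants of flat fields.

**Theorem 2.** *Under the hypotheses of Theorem 1, let $M=B^m$ be the closed unit ball. Then there are $g\in W^{1,q}(B^m,G)$ and $\xi\in\mathcal N$ such that $(A^g)^\xi=C$ is a single $\mathfrak a$-valued $n$-form with*
$$dC=g^{-1}\cdot F,\qquad d^*C=0,\qquad C_N=0,\qquad \|C\|_{W^{1,p}}\le c(m,n,p,\dim\mathfrak a)\,\|g^{-1}\cdot F\|_{L^p}.$$
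*Suppose another pair in $W^{1,q}\times\mathcal N$ takes $A$ to an $\mathfrak a$-valued $n$-form $\tilde C\in W^{1,p}$ with $d^*\tilde C=0$ and $\tilde C_N=0$. Then $\tilde C=g_0^{-1}\cdot C$ for a constant $g_0\in G$.*

**Corollary 3.** *In Theorem 1 let $p=2$, and let $\mathfrak a$ carry a $G$-invariant inner product. Suppose that $A$ is weakly $n$-Yang–Mills, meaning that*
$$\int_M\langle F,d\phi+[A_1,\phi]\rangle=0$$
*for all smooth $\mathfrak a$-valued $n$-forms $\phi$ compactly supported in the interior. Then $A'$ is smooth in the interior of $M$.*

For sharpness we use the algebra $\mathfrak T_n$ of strictly upper triangular $n\times n$ matrices. The matrix unit $E_{ij}$ has degree $j-i$, the bracket is the graded commutator, $\partial=0$, and $G=\{1\}$. In terms of the matrix of forms $U=e^\xi$, formula (1) reads
$$dU+AU=UA^\xi .$$
When $(\star)$ holds, the transformation in Theorem 2 has $U,dU\in L^1$ by Hölder's inequality.

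**Theorem 4.** *Let $m,q\ge n+1$.*

*(a) If $(\star)$ fails, there is a $\mathfrak T_n$-valued $q$-connection $A$ on $B^m$ with $F=0$, smooth away from one point, with the following property. There is no $U=e^\xi$ with $U,dU\in L^1$ such that $dU+AU=UC$ for an $\mathfrak a$-valued $n$-form $C\in L^1$.*

*(b) If $q\le m$, then for every $1<p<\infty$ the conclusions of Theorems 1 and 2 fail for some $\mathfrak L$ with $G=\mathbb R$.*

Theorem 5, on $L_\infty$-algebras, is stated in Section 8.

The main difficulty arises for $q<m$. A primitive of an $L^{q/2}$ form need not lie in $L^q$, so gauge fixing leaves the class of $q$-connections. Near the threshold $(\star)$, the quadratic term in the curvature of the intermediate fields need not be integrable. We therefore track only fake flatness during the construction, and recover the curvature at the end by slicing.

## 3. Three analytic lemmas

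On a bounded convex domain we use the operator $T$ of Iwaniec and Lutoborski [IL]. It has three properties:

- $z=dTz+Tdz$ for forms of positive degree with $z,dz\in L^1$;
- $|Tz(x)|\le c\int|z(y)|\,|x-y|^{1-m}dy$;
- $T:L^r\to W^{1,r}$ is bounded for $1<r<\infty$.

All charts below are balls or half-balls.

**Lemma 3.1.** *Let $z\in L^1$ be a form of positive degree with values in a flat bundle, and let $\nabla z\in L^p$ with $1<p<\infty$. Then $z=h+\nabla\eta+K\nabla z$, where $h$ is a harmonic field and $\eta,\nabla\eta\in L^1$.*

*Proof.* Take finitely many charts with parallel frames, their operators $T_i$, and a subordinate partition of unity $\phi_i$. Put $\eta_0=\sum\phi_iT_iz$. Then
$$z-\nabla\eta_0=\sum_i\big(\phi_iT_i\nabla z-d\phi_i\wedge T_iz\big).$$
By the kernel bound, this lies in $L^r$ for $1<r<\min\{p,m/(m-1)\}$. Apply (4) to it. ∎

A form of total degree $t\in\{0,1\}$ has **type $(\alpha,\beta)$** if its $\mathfrak L_j$-component has weight $t\alpha+j\beta$ for each $j$. Thus a $q$-connection has type $(1/q,1/q)$.

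**Lemma 3.2.** *Let $0\le\alpha\le\beta$ and $\alpha+(n-1)\beta\le1$. Suppose that $A$, $\xi$ and $D\xi$ have type $(\alpha,\beta)$, and that $A$ is fake-flat.*

*(i) $A^\xi$ has type $(\alpha,\beta)$ and is fake-flat.*

*(ii) If also $2\alpha+(n-1)\beta\le1$ and $F(A)\in L^1$, then $F(A^\xi)=F(A)$.*

*Proof.* The type of $A^\xi$ follows from the first formula in (1) and Hölder's inequality. The $\mathfrak L_j$-component of $[A,A]$ has weight $2\alpha+j\beta$. This is at most $1$ for $j\le n-2$, and in case (ii) also for $j=n-1$. We consider only these $j$.

Mollify in an interior chart. Below, convergence in weight $w>0$ means convergence in $L^{1/w}_{\rm loc}$, and convergence in weight $0$ means bounded convergence almost everywhere.

Since $D$ commutes with mollification, $(A_\varepsilon)^{\xi_\varepsilon}\to A^\xi$ in the weights of type $(\alpha,\beta)$. So the $\mathfrak L_j$-component of $\mathcal F((A_\varepsilon)^{\xi_\varepsilon})$ converges as a distribution to that of $\mathcal F(A^\xi)$. On the other hand, (2) gives
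$$\mathcal F\big((A_\varepsilon)^{\xi_\varepsilon}\big)=e^{-\operatorname{ad}\xi_\varepsilon}\mathcal F(A_\varepsilon).$$
In the components considered,
$$\mathcal F(A_\varepsilon)=\mathcal F(A)_\varepsilon+\tfrac12\big([A_\varepsilon,A_\varepsilon]-[A,A]_\varepsilon\big).$$
The $\mathfrak L_j$-component of the last term tends to $0$ in weight $2\alpha+j\beta$. By Hölder's inequality this remains true after applying $e^{-\operatorname{ad}\xi_\varepsilon}$, which never lowers $j$.

The term $\mathcal F(A)_\varepsilon$ vanishes for $j\le n-2$, which proves (i). In case (ii) it equals $F(A)_\varepsilon$. This is fixed by $e^{-\operatorname{ad}\xi_\varepsilon}$ and tends to $F(A)$. ∎

The corresponding fact for $g$ is simpler. Let $g\in W^{1,q}$, with $G$ compact or $q>m$. Then $g^{\pm1}$ act on $\mathfrak L$ by matrices in $W^{1,q}\cap L^\infty$. The form $g^{-1}dg$ satisfies the Maurer–Cartan equation, by a faithful representation in the first case and by smooth approximation in the second. For a $q$-connection we have $dA_k\in L^1$ and $(k+1)/q\le1$, so the Leibniz rule applies to $g^{-1}\cdot A_k$. Hence
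$$A^g\text{ is a $q$-connection with curvature }g^{-1}\cdot F.\tag{6}$$

The next lemma is essentially known, part (i) from [AK] and part (ii) from [Ma]. We include proofs of the forms we need.

**Lemma 3.3.** *Let $\Gamma$ be a Lie group and $V$ a chart. Let $\theta\in L^q(V)$ be a $\operatorname{Lie}\Gamma$-valued 1-form with $d\theta+\frac12[\theta,\theta]=0$.*

*(i) If $\Gamma$ is compact, there is $u\in W^{1,q}(V,\Gamma)$ with $\theta^u=0$.*

*(ii) If $q>m$, there is such a $u\in W^{1,q}_{\rm loc}(V,\Gamma)$ for any $\Gamma$.*

*Proof.* (i) Embed $\Gamma$ in an orthogonal group. By dilation and mollification, choose smooth $\theta_\varepsilon\to\theta$ in $L^2(V)$ with $d\theta_\varepsilon\to d\theta$ in $L^1(V)$. Their curvatures $f_\varepsilon$ tend to $0$ in $L^1$.

The radial gauge $u$ centred at $y$ satisfies
$$|\theta_\varepsilon^{\,u}(x)|\le c\int_0^1|f_\varepsilon|\big((1-t)y+tx\big)\,dt.$$
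Integrate over $(x,y)\in V^2$, first in $x$ when $t\ge\frac12$ and first in $y$ when $t\le\frac12$. This shows that some centre gives a gauge $u_\varepsilon$ with $\|\theta_\varepsilon^{u_\varepsilon}\|_{L^1}\le c\|f_\varepsilon\|_{L^1}\to0$.

Now $du_\varepsilon=u_\varepsilon\theta_\varepsilon^{u_\varepsilon}-\theta_\varepsilon u_\varepsilon$ is bounded in $L^1$. So a subsequence converges almost everywhere to a $\Gamma$-valued map $u$. In the limit, $du=-\theta u\in L^q$.

(ii) Two solutions on a connected set differ by a constant right factor, and $V$ is simply connected. So it suffices to solve near each point. After rescaling we work on a unit ball or half-ball on which $\|\theta\|_{L^q}$ is small. By Ado's theorem we may regard $\operatorname{Lie}\Gamma$ as a matrix algebra.

The equation $u=1-T(\theta u)$ has a solution close to $1$, by contraction in $C^0$. It lies in $W^{1,q}$. The form $e=du+\theta u$ satisfies
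$$e=Td(\theta u)=-T(\theta\wedge e).$$
Since $W^{1,q/2}\subset L^q$, we get $\|e\|_{L^q}\le c\|\theta\|_{L^q}\|e\|_{L^q}$. Hence $e=0$.

Write $u=\exp(x)\exp(y)$, with $x\in\operatorname{Lie}\Gamma$ and $y$ in a fixed linear complement. Since $du\,u^{-1}$ has values in $\operatorname{Lie}\Gamma$, we have $dy=0$. Thus $\exp_\Gamma(x)$ is a solution. ∎

## 4. The 1-form

**Proposition 4.1.** *Let $A$ be a $q$-connection, and assume that $G$ is compact or $q>m$. Then there are a smooth bundle $P'$, a $W^{1,q}$ isomorphism $g:P'\to P$ and a smooth connection $A^0$ on $P'$ such that $A_1^g-A^0$ is $\mathfrak i$-valued. If $q>m$, one can take $P'=P$.*

The equation $\mathcal F_2=0$ shows that $A_1$ is flat modulo $\mathfrak i$. So any such $A^0$ has $\mathfrak i$-valued curvature.

*Proof for compact $G$.* As in [Ga], split $\mathfrak L_0=\mathfrak i\oplus\mathfrak k$, using an invariant inner product. The summands are $G$-invariant commuting ideals. Let $\Gamma$ be the closure of the subgroup generated by $\exp\mathfrak k$. It acts trivially on $\mathfrak i$.

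Let $\theta_i$ be the local forms of $A_1$ in a finite atlas with smooth transition functions $t_{ij}$. Each component $\theta_i^{\mathfrak k}$ is flat. Lemma 3.3(i) gives $\Gamma$-valued $W^{1,q}$ maps $g_i$ that transform $\theta_i$ into $\theta_i^{\mathfrak i}$.

Put $t'_{ij}=g_i^{-1}t_{ij}g_j$. This cocycle acts on $\mathfrak i$ exactly as $t_{ij}$ does. Therefore
$$(t'_{ij})^{-1}dt'_{ij}=\theta_j^{\mathfrak i}-\operatorname{Ad}(t_{ij}^{-1})\theta_i^{\mathfrak i}=\big(t_{ij}^{-1}dt_{ij}\big)^{\mathfrak i}.$$
The right side is smooth, so $t'_{ij}$ is smooth by bootstrapping. It defines $P'$, and the $g_i$ define $g$.

Patch the trivial connections of the charts of $P'$ with a partition of unity. The logarithmic derivatives of the $t'_{ij}$ are $\mathfrak i$-valued, so the resulting connection $A^0$ is $\mathfrak i$-valued in every chart. So is $A_1^g$.

*Proof for $q>m$.* Let $\bar G$ be the simply connected group with Lie algebra $\mathfrak L_0/\mathfrak i$, and let a bar denote reduction modulo $\mathfrak i$. In a chart, Lemma 3.3(ii) gives $\bar A_1=v^{-1}dv$ for a continuous $W^{1,q}_{\rm loc}$ map $v$ into $\bar G$.

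Let $\phi$ be a cutoff function supported in the chart. Near its support write $v=v_0\exp\bar w$, where $v_0$ is a smooth uniform approximation of $v$ and $w\in W^{1,q}$ is $\mathfrak L_0$-valued. The automorphism $\exp(-\phi w)$ of $P$ replaces $v$ by $v_0\exp((1-\phi)\bar w)$.

So $\bar A_1$ becomes smooth in the interior of $\{\phi=1\}$, and it stays smooth on every open set where it was smooth. After finitely many steps it is smooth everywhere. Lift it to a smooth connection $A^0$, using a smooth reference connection and a splitting of $P\times_G\mathfrak L_0\to P\times_G(\mathfrak L_0/\mathfrak i)$. ∎

## 5. The higher components

Assume $(\star)$ throughout this section.

Let $2\le k\le n$. Suppose a field satisfies $A_j=S_j$ for $j<k$, and $\mathcal F_k(A)=0$. Since $\mathcal F_k(A)=\mathcal F_k(S_{<k})+\partial A_k$, we get $s\partial A_k=c_k$. Also, with $A_{n+1}=0$,
$$\mathcal F_{k+1}(A)=\mathcal F_{k+1}(S_{<k}+c_k)+d_0(A_k-c_k)+\partial A_{k+1}.$$
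As $d_0$ preserves boundaries, it follows that
$$A_k=\partial sA_k+\pi A_k+c_k,\qquad \pi\mathcal F_{k+1}(A)=\nabla\pi A_k+R_k.\tag{7}$$

**Proposition 5.1.** *Let $A$ be a $q$-connection, and let $A^0$ be a smooth connection such that $A_1-A^0$ is $\mathfrak i$-valued. Then there are $\xi\in\mathcal N$ and harmonic fields $h_2,\dots,h_{n-1}$ such that $A^\xi$ is fake-flat,*
$$(A^\xi)_k=S_k\quad(k<n),\qquad (A^\xi)_n\in L^1 .$$
*If $q\ge m$, then also $F(A^\xi)=F(A)$.*

*Proof.* We apply finitely many elements of $\mathcal N$, each time calling the new field $A$.

First take $\xi=-s(A_1-A^0)$. By $\mathcal F_2=0$, the form $dA_1$ has weight $2/q$. So $\xi$, $d\xi$ and $\partial\xi$ have type $(1/q,1/q)$, and $\xi\in\mathcal N$ by (3). By Lemma 3.2 the new field is a $q$-connection with the same curvature. It has $A_1=A^0$. Since $A^0$ is smooth, (3) shows that it has type $(a,b)$.

Now let $2\le k\le n-1$. Suppose that $A$ is fake-flat of type $(a,b)$, with $A_j=S_j$ for $j<k$. Put $z=\pi A_k$. Then $z\in L^r$, where $1/r=a+(k-1)b\in(0,1)$. By (7), $\nabla z=-R_k$. We make two transformations.

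*First transformation.* Take the $(k-1)$-form $\xi=-Kz\in W^{1,r}$. Since $a\le1/m$, the Sobolev embedding gives it weight $(k-1)b$. Also $\partial\xi=0$ and $d\xi\in L^r$. Thus $\xi\in\mathcal N$, and Lemma 3.2(i) applies with $(\alpha,\beta)=(a,b)$.

By (1), components of degree below $k$ do not change, and $A_k$ changes by $d_0\xi$. By (4), the new field has
$$\pi A_k=z-\nabla Kz=h_k-KR_k,\qquad h_k:=\Pi z .$$

*Second transformation.* Take the $k$-form $\xi=-sA_k$, computed from the new field. Both $\xi$ and $\partial\xi$ have weight $a+(k-1)b\le kb$. Fake flatness gives
$$dA_k=-\partial A_{k+1}-\tfrac12[A,A]_{k+1}.$$
The two terms have weights $a+kb$ and $2a+(k-1)b\le a+kb$. So $d\xi$ has weight $a+kb$. Again $\xi\in\mathcal N$, and Lemma 3.2(i) applies.

Lower components do not change, and $A_k$ changes by $-\partial sA_k$. By (7) and (5), now $A_k=S_k$. This completes the induction.

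The final $A_n$ has weight $a+(n-1)b\le1$. If $q\ge m$, then $a=b=1/q$ and $2a+(n-1)b=(n+1)/q\le1$. In that case Lemma 3.2(ii) applies at every step. ∎

Lemma 3.2(ii) does not cover the whole range $(\star)$. The next lemma closes the gap. It uses the fact that an identity between $(n+1)$-forms can be tested on $(n+1)$-planes, and on such planes $q$ is at least the dimension.

**Lemma 5.2.** *Let $A$ be a $q$-connection and let $\xi\in\mathcal N$. Suppose that $A'=A^\xi$ has smooth components of degree below $n$, and that $A'_n\in L^1$. Then $F(A')=F(A)$ as distributions.*

*Proof.* Work in an interior coordinate cube. We must show that
$$dA'_n=F(A)-\tfrac12[A',A']_{n+1},$$
where the right side is in $L^1$. Each coefficient of this identity involves only $n+1$ coordinate directions. By Fubini's theorem it suffices to prove the identity on almost every plane parallel to those directions.

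On almost every such plane, the pullbacks of $A$, $dA$, $\xi$, $d\xi$ and $A'$ keep their integrability. On almost every plane, pullback also commutes with the weak derivatives of $A$ and $\xi$. To see this, mollify and take a subsequence for which the forms and their exterior derivatives converge in $L^1_{\rm loc}$ on almost every plane.

Let $\Sigma$ be a closed ball in such a plane. Then $A$ is a $q$-connection on $\Sigma$, and $A_1-A_1'=-\partial\xi_1$ is $\mathfrak i$-valued. Since $q\ge n+1=\dim\Sigma$, Proposition 5.1 applies on $\Sigma$ with $A^0=A_1'$, including its last assertion. It gives a parameter $\eta$ such that $A''=A^\eta$ is fake-flat, has smooth components of degree below $n$, and satisfies
$$A''_n\in L^1,\qquad F(A'')=F(A).$$

The parameter $\eta$ lies in the class $\mathcal N$ on $\Sigma$ formed with the exponents $(1/q,1/q)$. By (3) it also lies in the class formed with the original $(a,b)$. Hence so does $\zeta=(-\eta)*\xi$, and $A'=(A'')^\zeta$.

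Since $b\le1/(n-1)$, the forms $\zeta$, $A'$ and $A''$ all have type $(0,\frac1{n-1})$. Solving (1) for $D\zeta$ gives
$$D\zeta=\frac{\operatorname{ad}\zeta}{1-e^{-\operatorname{ad}\zeta}}\big(A'-e^{-\operatorname{ad}\zeta}A''\big),$$
where the power series terminate. So $D\zeta$ has type $(0,\frac1{n-1})$ too. Lemma 3.2(ii), with $\alpha=0$ and $\beta=\frac1{n-1}$, gives $F(A')=F(A'')=F(A)$ on $\Sigma$. ∎

## 6. Proofs of the gauge theorems

**Proof of Theorem 1.** Apply Proposition 4.1, then (6), then Proposition 5.1. We obtain a fake-flat field $\hat A$ with $\hat A_k=S_k$ for $k<n$ and $\hat A_n\in L^1$. By Lemma 5.2 its curvature is $F'=g^{-1}\cdot F\in L^p$.

Consider the part of form degree $n+1$ of the Bianchi identity $D\mathcal F+[\hat A,\mathcal F]=0$. It is affine in $\hat A_n$ with smooth coefficients, so it holds as distributions. By fake flatness it says that $\partial F'=0$. Thus $F'$ is $\mathfrak a$-valued.

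There are no boundaries in $\mathfrak L_{n-1}$. So (7) gives $\hat A_n=c_n+z$, where $z\in L^1$ is $\mathfrak a$-valued and $\nabla z=F'-R_n\in L^p$. By Lemma 3.1,
$$z=h_n+\nabla\eta+K(F'-R_n),\qquad \eta,\nabla\eta\in L^1.$$
The parameter $-\eta$ lies in $\mathcal N$. By (1), its only effect is to subtract $\nabla\eta$ from $\hat A_n$. This preserves fake flatness and the curvature, and it turns $\hat A_n$ into $S_n+KF'$.

The Coulomb conditions follow from (5) and the properties of $K$. The estimate is the boundedness of $K:L^p\to W^{1,p}$. ∎

**Proof of Theorem 2.** After Proposition 4.1, trivialise $P'$ by the radial gauge of $A^0$. In this gauge $A^0$ is a radial integral of its curvature, so it is $\mathfrak i$-valued. We may therefore replace $A^0$ by $0$.

Use constant fibre metrics. The ball has no harmonic fields of positive degree, so (5) gives $S=0$. The proof of Theorem 1 now yields $C=KF'$ with all the stated properties.

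For uniqueness, let $(\tilde g,\tilde\xi)$ produce $\tilde C$. By (6) and Lemma 5.2, $d\tilde C=\tilde g^{-1}\cdot F$. Both $A_1^g=-\partial\xi_1$ and $A_1^{\tilde g}=-\partial\tilde\xi_1$ are $\mathfrak i$-valued. So for $u=g^{-1}\tilde g$, the form $u^{-1}du$ is $\mathfrak i$-valued.

The matrix by which $u$ acts on $\mathfrak a$ therefore has zero derivative. It equals the action of a single $g_0\in G$. Then $\tilde C-g_0^{-1}\cdot C$ is a harmonic field, so it vanishes. ∎

**Proof of Corollary 3.** We have $F,A_1\in L^2$. By mollification, the equation extends to compactly supported $\phi\in W^{1,2}\cap L^\infty$. Taking $\phi=g\cdot\phi'$ with $\phi'$ smooth gives $\nabla^*F'=0$.

From $F'=\nabla z+R_n$ we see that $\nabla F'=\nabla R_n$ is smooth. Interior elliptic regularity shows that $F'$ is smooth in the interior, and hence so is $KF'$. ∎

**Sobolev data.** The construction also recovers the regularity of Gastel's gauge transformations. Let $M=B^m$, let $G$ be compact, and let $q=(n+1)p\ge m$. Suppose that $A_k\in W^{n+1-k,p}$.

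Let $\mathcal S^k$ be the space of $k$-forms whose $j$-th derivatives have weight $(k+j)/q$ for $0\le j\le n+1-k$. By Sobolev embedding, $\mathcal S^k=W^{n+1-k,p}$ for $k\ge1$. In degrees at most $n+1$ we have $\mathcal S^k\wedge\mathcal S^l\subset\mathcal S^{k+l}$ and $d\mathcal S^k\subset\mathcal S^{k+1}$. For $k\ge2$ we also have $K\mathcal S^k\subset\mathcal S^{k-1}$.

Use a single chart in Proposition 4.1. Differentiating $dg=-A_1^{\mathfrak k}g$ repeatedly gives $g\in\mathcal S^0$. In the last step of the proof of Theorem 1, take $\eta=Kz$. Every step then stays in these spaces. Hence
$$g\in W^{n+1,p},\qquad \xi_k\in W^{n+1-k,p},$$
with norms bounded polynomially by those of $A$. For $p=2$ and $n=2,3$, these are the spaces in [Ga].

## 7. Sharpness

The example for Theorem 4(a) is a differential-form version of an iterated Whitehead product. It is motivated by the growth of higher linking invariants in quantitative homotopy theory; see Gromov [Gr, Chapter 7] and Guth [Gt].

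**Lemma 7.1.** *For each $k\ge2$ there are smooth closed 2-forms $\omega_1,\dots,\omega_{k-1}$ on $\mathbb R^k$ with pairwise disjoint compact supports, and smooth compactly supported $j$-forms $w_j$ for $1\le j\le k-2$, such that, with $w_0=1$,*
$$dw_j=w_{j-1}\wedge\omega_j\quad(1\le j\le k-2),\qquad \int w_{k-2}\wedge\omega_{k-1}\ne0 .$$

*Proof.* For $k=2$ take a bump form.

Given the forms on $\mathbb R^k$, embed $S^1\times\mathbb R^k$ as an open subset of $\mathbb R^{k+1}$. Pull the compactly supported forms back to it and extend them by zero. The $k$-form $\mu=w_{k-2}\wedge\omega_{k-1}$ is closed and compactly supported. Since $H^k_c(\mathbb R^{k+1})=0$, we can write $\mu=dw_{k-1}$ with $w_{k-1}$ compactly supported.

Let $\Delta\subset\{\mathrm{pt}\}\times\mathbb R^k$ be a ball containing the original supports in its interior. Its boundary has codimension two in $\mathbb R^{k+1}$. Let $\omega_k$ be a Thom form of $\partial\Delta$, supported in a tubular neighbourhood that misses the supports of $\omega_1,\dots,\omega_{k-1}$. The form $w_{k-1}$ is closed on that neighbourhood. Hence
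$$\int w_{k-1}\wedge\omega_k=\pm\int_{\partial\Delta}w_{k-1}=\pm\int_\Delta\mu\ne0.\qquad∎$$

**Proof of Theorem 4(a).** Take the forms of Lemma 7.1 with $k=n$. Embed $S^{m-n}\times\mathbb R^n$ as an open subset of the interior of $B^m$, and pull the forms back to it.

Let $\sigma$ be the volume form of $S^{m-n}$. Let $\rho\in C_c^\infty(\mathbb R^n)$ equal $1$ on the supports of all the $\omega_i$. Put $\phi_0=\rho\sigma$, and $\phi_j=\sigma\wedge w_j$ for $1\le j\le n-2$. The forms $\phi_j$ and $\omega_i$ have compact support in the open ball, and
$$d\phi_j=\pm\phi_{j-1}\wedge\omega_j\quad(1\le j\le n-2),\qquad I:=\int\phi_{n-2}\wedge\omega_{n-1}\ne0.\tag{8}$$

Choose disjoint balls $B_\nu\subset B^m$ converging to a point, with geometrically decreasing radii $\varepsilon_\nu$. Let $\omega_i^\nu$ and $\phi_j^\nu$ be the pullbacks under the dilation $B_\nu\to B^m$. They satisfy (8) with the same $I$, and
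$$|\omega_i^\nu|\le c\,\varepsilon_\nu^{-2},\qquad|\phi_0^\nu|\le c\,\varepsilon_\nu^{-(m-n)}.$$
Define
$$N_\nu=\varepsilon_\nu^{-(m-n)/(n-1)},\qquad \Omega_i=\sum_\nu N_\nu\,\omega_i^\nu,\qquad A=A_2=\sum_{i=1}^{n-1}\Omega_iE_{i,i+1}.$$
Then
$$\int_{B_\nu}|A_2|^{q/2}\le c\,N_\nu^{q/2}\varepsilon_\nu^{m-q}=c\,\varepsilon_\nu^{\delta},\qquad \delta=m-q\,\frac{m+n-2}{2(n-1)} .$$
The failure of $(\star)$ says exactly that $\delta>0$. So $A_2\in L^{q/2}$.

Each $\Omega_i$ is closed, being an $L^1$-convergent sum of closed forms. Also $\Omega_i\wedge\Omega_{i+1}=0$. Thus $A$ is a $q$-connection with $F=0$, and it is smooth away from one point.

Suppose that $dU+AU=UC$ as in the statement. Let $u_i=U_{in}$ be the entries of the last column, so that $u_n=1$. Identify $C$ with its only entry, in position $(1,n)$. The equation gives
$$du_1-C=\pm\Omega_1\wedge u_2,\qquad du_i=\pm\Omega_i\wedge u_{i+1}\quad(2\le i\le n-1).$$
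In particular $\Omega_1\wedge u_2\in L^1$.

Now use (8) and the equations for $du_i$ alternately, integrating by parts against the test forms $\phi_j^\nu$:
$$\int\phi_0^\nu\wedge\Omega_1\wedge u_2=\pm N_\nu\int d\phi_1^\nu\wedge u_2=\pm N_\nu\int\phi_1^\nu\wedge\Omega_2\wedge u_3=\dots=\pm N_\nu^{\,n-1}I .$$
Therefore
$$\int_{B_\nu}|\Omega_1\wedge u_2|\ge c\,\varepsilon_\nu^{m-n}N_\nu^{\,n-1}=c>0$$
for every $\nu$. Summing over $\nu$ contradicts $\Omega_1\wedge u_2\in L^1$. ∎

**Proof of Theorem 4(b).** Let $x\in G=\mathbb R$ act on $\mathfrak L_{n-1}=\mathbb R$ by $e^x$. Let the intermediate $\mathfrak L_j$ vanish, and let $\partial=0$.

Points have zero $m$-capacity. So there are smooth functions $v_\nu$ with disjoint compact supports in $B^m$, each equal to $1$ on a small ball $B_\nu$, with $\|v_\nu\|_{W^{1,m}}\le2^{-\nu}$. Put $v=\sum\nu v_\nu\in W^{1,m}$.

Choose smooth $n$-forms $\gamma_\nu$ compactly supported in $B_\nu$, with $|\gamma_\nu|\le1$ and $\|d\gamma_\nu\|_{L^p}=e^{-\nu}$. Then $A_1=dv$ and $A_n=\sum\gamma_\nu$ define a $q$-connection with $F=\sum d\gamma_\nu\in L^p$.

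Since $\partial=0$, parameters $\xi$ do not change $A_1$. So any gauge in which the 1-form is smooth has $g=-v+{}$(a smooth function). Then $g^{-1}\cdot F$ is comparable to $e^vF$. This form has $L^p$ norm $1$ on every $B_\nu$, so it is not in $L^p$. ∎

## 8. Semistrict higher gauge theory

Now let $\mathfrak L=\mathfrak L_0\oplus\dots\oplus\mathfrak L_{n-1}$ be any finite-dimensional $L_\infty$-algebra. Its brackets $\ell_r$ have degree $r-2$, and $\ell_1=\partial$. We work on the trivial bundle.

The quotient $\mathfrak L_0/\mathfrak i$ is a Lie algebra acting on the homology of $\mathfrak L$. Let $\bar G$ be its simply connected group.

Extend the brackets to forms, with $\ell_1=D$, and put $\mathcal F(A)=\sum_{r\ge1}\frac1{r!}\ell_r(A,\dots,A)$. Define $q$-connections as before. Gauge transformations are finite compositions of time-one flows of
$$\dot A=\sum_{r\ge0}\frac1{r!}\,\ell_{r+1}(A,\dots,A,\xi),\qquad \xi=\xi_0+\dots+\xi_{n-1}.\tag{9}$$
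We take $\xi_0\in W^{1,q}$, and for $k\ge1$ we take $\xi_k\in L^{q/k}$ with $d\xi_k\in L^{q/(k+1)}$.

We use three standard algebraic facts [JRSW]. First, the tensor product of a commutative differential graded algebra with an $L_\infty$-algebra is an $L_\infty$-algebra. Second, the Bianchi identity holds. Third, the curvature evolves linearly along (9). The last two read
$$D\mathcal F+\sum_{r\ge1}\pm\tfrac1{r!}\ell_{r+1}(A,\dots,A,\mathcal F)=0,\qquad \dot{\mathcal F}=\ell_2(\mathcal F,\xi)+\sum_{r\ge1}\pm\tfrac1{r!}\ell_{r+2}(A,\dots,A,\mathcal F,\xi).\tag{10}$$
The unspecified signs play no role below.

**Theorem 5.** *Let $q>m$ and $1<p<\infty$. Every $q$-connection on $M$ with $F\in L^p$ is gauge equivalent to $S(A^0,h)+KF'$. Here $A^0$ is smooth and flat modulo $\mathfrak i$, and the new curvature is $F'=\bar g^{-1}\cdot F$ for some $\bar g\in W^{1,q}(M,\bar G)$. The Coulomb conditions and the estimate of Theorem 1 hold.*

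*On $B^m$ one can take $S=0$. The resulting form $C$ has the properties in Theorem 2 and is unique up to a constant element of $\bar G$.*

*Proof.* Define spaces $\mathcal W^k$ of scalar $k$-forms by

- $\mathcal W^0=W^{1,q}$;
- $\mathcal W^k=\{\omega\in L^{q/k}:d\omega\in L^{q/(k+1)}\}$ for $1\le k<n$;
- $\mathcal W^n=\{\omega\in L^{q/n}:d\omega\in L^1\}$;
- $\mathcal W^{n+1}=L^1$, and $\mathcal W^k=0$ for $k>n+1$.

By Hölder's inequality and the embedding $W^{1,q}\subset C^0$, this is a commutative differential graded Banach algebra. The $q$-connections and the parameters lie in $\mathcal W\otimes\mathfrak L$, so (10) holds for them. The Bianchi identity shows that $F$ is $\mathfrak a$-valued.

Equation (9) is triangular: $\dot A_k$ equals $\ell_2(A_k,\xi_0)$ plus terms involving only $\xi$ and $A_1,\dots,A_{k-1}$. So the flow exists for all time in $\mathcal W\otimes\mathfrak L$.

The equation for $\mathcal F$ is linear and does not lower form degree. So fake flatness is preserved, and $\dot F=\ell_2(F,\xi_0)$. Consequently the time-one flow acts on $\bar A_1$ and on $F$ as the ordinary gauge transformation $\exp\bar\xi_0$.

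The proof of Proposition 4.1 for $q>m$ uses only exponentials of $W^{1,q}$ functions and their effect on $\bar A_1$. So it applies here and gives $A^0$. The identities (7) hold with $d_0=d+\ell_2(A^0,\cdot\,)$, because a higher bracket containing $A_k$ has form degree at least $k+2$.

Since $a=b=1/q$, all parameters used in Proposition 5.1 lie in $\mathcal W\otimes\mathfrak L$. By (9), their flows have the same effect as before on the components up to the one being normalised. They preserve $F$, since they have no 0-form part. In the last step, $z\in L^{q/n}$, and we take $\eta=Kz\in\mathcal W^{n-1}\otimes\mathfrak a$ and use (4). This proves the global statement.

On the ball, once $\bar A_1$ is smooth, write $\bar A_1=v^{-1}dv$ with $v$ smooth and $v(0)=1$. For a fine partition $0=t_0<\dots<t_N=1$, we have
$$v(x)=\prod_{i=1}^N v(t_{i-1}x)^{-1}v(t_ix),$$
and each factor is the exponential of a smooth function. So finitely many flows make $\bar A_1=0$. We can then take $A^0=0$, which gives $S=0$.

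A gauge transformation between two canonical forms has $\bar g^{-1}d\bar g=0$, so $\bar g$ is constant. Uniqueness follows as in Theorem 2. ∎

The hypothesis $q>m$ cannot be replaced by $(\star)$ here, even when $\bar G$ is compact. Take the string Lie 2-algebra, with $\mathfrak L_0=\mathfrak{su}(2)$, $\mathfrak L_1=\mathbb R$ and $\ell_3=\langle\cdot,[\cdot,\cdot]\rangle$. On $B^4$ put $u=x/|x|\in SU(2)$, $A_1=u^{-1}du$ and $A_2=0$.

This is a $q$-connection for $3\le q<4$. Its curvature is a nonzero multiple of $u^*\mathrm{vol}_{S^3}$ and lies in $L^p$ for $p<4/3$. The group acts trivially on $\mathfrak a$, so the conclusion of Theorem 5 would give $F=dC$. But $dF$ is a nonzero multiple of the Dirac mass at the origin.
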